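\documentclass{article}
\usepackage{amsmath,amssymb}
\title{An obstruction to exotic Kaehler structures on\\ irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $X$ be an irreducible symplectic manifold of dimension $2n$: it is compact, Kaehler and simply connected, and $H^0(X,\Omega^2_X)$ is spanned by a nowhere degenerate form. Namikawa [Na] showed that the Hodge lattice $(H^2(X,{\bf Z}),q_X)$ need not determine the bimeromorphic class of $X$. The Torelli theorem becomes true when only parallel transport isometries are allowed ([Ve2], [Mar]). That theorem concerns the {\em symplectic} complex structures on the manifold underlying $X$. To classify all the Kaehler ones, one must answer the following question. \vspace{0.2cm}

{\bf Rigidity Problem}: {\em Let $Y$ be a compact Kaehler manifold homeomorphic to $X$. Is $Y$ an irreducible symplectic manifold?} \vspace{0.2cm}

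For $n=1$ the answer is negative. Logarithmic transforms of an elliptic $K3$ surface give Kodaira's homotopy $K3$ surfaces [Ko], and these are homeomorphic to a $K3$ surface by Freedman's theorem (cf. [F-M]). Oguiso and Peternell [O-P, Theorem 1.10, Question 9.1] studied projective fourfolds homeomorphic to the Hilbert square of a $K3$ surface, and left the existence of exotic ones open.

In this paper we show that Kodaira's construction has no counterpart in any dimension $2n\geq 4$, for any deformation type, known or not. The obstruction is the first Pontryagin class.

From now on, $Y$ is a compact Kaehler manifold homeomorphic to $X$, and $\sigma$ is a non-zero holomorphic 2-form on $Y$. We shall see in {\bf 1} that $\sigma$ exists whenever $b_2(X)\neq 4$, and that $\sigma^n\neq 0$. Let $D$ be the support of the canonical divisor ${\rm div}(\sigma^n)$. We say that $\sigma$ is {\em folded} at $y\in D$ if $D$ is smooth at $y$ and the pull-back of $\sigma$ to $D$ has the largest possible rank $2n-2$ there. The multiplicity of $D$ is arbitrary. \vspace{0.2cm}

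{\bf Theorem}. {\em Assume that $n\geq 2$. Then $Y$ is an irreducible symplectic manifold in each of the following cases.

{\rm (a)} There is a finite Galois cover $\pi:Y\to Z$, possibly ramified, of a symplectic V-manifold $(Z,\sigma_Z)$, with $\sigma=\pi^*\sigma_Z$.

{\rm (b)} $Y$ is projective, and $(Y,\sigma)$ is a logarithmic transform of a Lagrangian fibration in the sense of {\bf 6}.

{\rm (c)} $Y$ is projective, either $n\geq 3$ or $K_Y$ is big, and $\sigma$ is folded at every point of $D$ outside an algebraic subset of codimension $\geq 4$ in $Y$.} \vspace{0.2cm}

This does not settle the Rigidity Problem in full. Remark 2 describes what remains.

We prove (a) in the paragraphs {\bf 1}, {\bf 2}, {\bf 3}. There we compare the degrees of cycles with respect to two complex structures, an idea taken from Verbitsky [Ve1]. In {\bf 4} and {\bf 5} we show that a symmetry of the formal neighborhood of a nef divisor extends to $Y$. This reduces (b) and (c) to (a), as we explain in {\bf 6} and in {\bf 7}, {\bf 8}, {\bf 9} respectively. \vspace{0.2cm}

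{\bf 1}. Identify $H^*(Y,{\bf R})$ with $H^*(X,{\bf R})$. Rational Pontryagin classes are topological invariants [No]. Hence Fujiki's relations ([Fu], [Huy, 1.11]) hold on $Y$. That is, there are constants $c\neq0$ and $c'$ such that, with $q=q_X$,
$$\int_Y\alpha^{2n}=c\,q(\alpha)^n,\qquad \int_Yp_1(Y)\,\alpha^{2n-2}=c'\,q(\alpha)^{n-1} \eqno(1)$$
for all $\alpha\in H^2(Y,{\bf R})$. In particular $q$ has no zero on the Kaehler cone of $Y$. Replacing $q$ by $-q$ if necessary, we assume that it is positive there. Then $c>0$. Polarizing (1), we get
$$\int_Y\alpha\beta\gamma^{2n-2}=\frac{c\,q(\gamma)^{n-2}}{2n-1}\bigl\{q(\gamma)q(\alpha,\beta)+2(n-1)q(\alpha,\gamma)q(\beta,\gamma)\bigr\}. \eqno(2)$$

Take for $\gamma$ a Kaehler class $\omega$ and apply the Hodge-Riemann relations. We see that $H^{1,1}$ is $q$-orthogonal to $H^{2,0}\oplus H^{0,2}$. The form $q$ has signature $(1,h^{1,1}-1)$ on the real part of the first space, and is positive definite on that of the second. Thus $1+2h^{2,0}(Y)$ equals $3$ or $b_2-3$. So $h^{2,0}(Y)\geq1$ if $b_2\neq4$, and $h^{2,0}(Y)=1$ if $b_2$ is odd.

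Every non-zero holomorphic 2-form $\sigma$ satisfies $\sigma^n\neq0$, because
$$\binom{2n}{n}\int_Y\sigma^n\bar\sigma^n=c\,q(\sigma+\bar\sigma)^n>0.$$
We write
$${\rm div}(\sigma^n)=\sum_i(m_i-1)D_i$$
with distinct prime divisors $D_i$ and integers $m_i\geq2$.

{\em It suffices to prove that $D=\bigcup D_i$ is empty.} Indeed, $Y$ is then a simply connected symplectic Kaehler manifold, hence a product of irreducible symplectic manifolds [Be]. The symplectic form of a proper factor would have vanishing $n$-th power. So there is only one factor.

We note one more consequence of (1). If $L\neq0$ is a nef class, then $q(L)\geq0$ and $q(L,\omega)>0$. Therefore
$$\int_YL^k\omega^{2n-k}>0\qquad(0\leq k\leq n). \eqno(3)$$
\vspace{0.1cm}

{\bf 2}. Assume (a), and write $Z=Y/G$ with $G$ acting faithfully. For $y\in Y$, the stabilizer $G_y$ acts linearly on a small ball $U$. Let $R_y\subset G_y$ be the subgroup generated by pseudo-reflections. Then $V:=U/R_y$ is smooth, and $V\to U/G_y$ is \'etale in codimension 1. These $V$ are the uniformizing charts of $Z$, and $\sigma_Z$ is symplectic on each of them.

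The pull-backs of the bundles $T_V$ are locally free sheaves of meromorphic vector fields on open sets of $Y$. They agree in codimension 1 on the overlaps. So they glue to a vector bundle $E$ on $Y$ containing $T_Y$.

The invariant local potentials of a $G$-invariant Kaehler form descend to continuous strictly plurisubharmonic functions on the charts $V$. Smoothing them as in [Va], we get a Kaehler metric on the V-manifold $Z$. By Yau's theorem for V-manifolds (cf. [Ca]), $Z$ has a Ricci-flat Kaehler metric $g$, and $\sigma_Z$ is parallel for $g$.

Let $I$ be the complex structure of $Z$, and define $J$ by ${\rm Re}\,\sigma_Z=g(J\cdot,\cdot)$. After rescaling $g$ on the parallel eigenbundles of $J^2$, we have $J^2=-1$. So $g$ is hyperkaehler, and $\omega_J={\rm Re}\,\sigma_Z$.

The forms $\pi^*\omega_I$ and $\pi^*\omega_J$ are smooth and closed on $Y$. Let $a$ and $b$ be their classes, and put
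$$\Theta:=a^{2n-2}-b^{2n-2}\in H^{4n-4}(Y,{\bf R}).$$

{\bf Lemma 1}. {\em

{\rm (i)} $p_1(E)\cdot\Theta=0$ and $p_1(Y)\cdot\Theta=0$.

{\rm (ii)} $F^2\cdot\Theta>0$ for every prime divisor $F\subset Y$.

{\rm (iii)} $W\cdot\Theta\geq0$ for every subvariety $W\subset Y$ of codimension $2$.} \vspace{0.15cm}

{\em Proof}. The unit quaternions act on each tangent space of a chart. They fix the volume form and the curvature 2-forms, and one of them carries $\omega_I$ to $\omega_J$. Hence the first Pontryagin form $p$ of $g$ satisfies
$$p\wedge\omega_I^{2n-2}=p\wedge\omega_J^{2n-2}$$
at every point. This gives $p_1(E)\cdot\Theta=0$. In the same way $\omega_I^{2n}=\omega_J^{2n}$. As $a$ is nef and $q(b)>0$, it follows that $q(a)=q(b)>0$. Then $p_1(Y)\cdot\Theta=0$ by (1).

For (ii), note that $q(F,b)=0$ because $F$ has type $(1,1)$. By (2),
$$F^2\cdot\Theta=\frac{2(n-1)c}{2n-1}\,q(a)^{n-2}q(F,a)^2.$$
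Since $\pi$ is finite, $F\cdot a^{2n-1}>0$, so $q(F,a)\neq0$. As $n\geq2$, the right hand side is positive.

The image in a chart of a tangent space of $W$ is an $I$-complex subspace. By Wirtinger's inequality, $\pi^*\omega_J^{2n-2}\leq\pi^*\omega_I^{2n-2}$ on the smooth locus of $W$. This proves (iii). \vspace{0.2cm}

{\bf 3}. ({\em Proof of Theorem, case} (a)): Since $\sigma_Z^n$ has no zeros, the $D_i$ are the ramification divisors of $\pi$. The pointwise stabilizer $C_i\subset G$ of $D_i$ is cyclic of order $m_i$. Being a component of the fixed locus of $C_i$, the divisor $D_i$ is smooth.

Let $E_i$ be the bundle which equals $T_Y$ outside $D_i$, and equals the pull-back of the tangent bundle of $Y/C_i$ near $D_i$. For $y\in D_i$ we have $C_i\subset R_y$, so that
$$T_Y\subset E_i\subset E.$$

Take coordinates $(w,x_2,\dots,x_{2n})$ in which $C_i$ multiplies $w$ by roots of unity and fixes the $x_k$. Then $E_i$ is spanned by $w^{1-m_i}\partial_w$ and the $\partial_{x_k}$. Hence $E_i/T_Y$ is an invertible sheaf on the divisor $(m_i-1)D_i$. It is filtered with quotients ${\cal O}(jD_i)|_{D_i}$ for $2\leq j\leq m_i$. Therefore
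$${\rm ch}(E_i/T_Y)=e^{m_iD_i}-e^{D_i}.$$

The natural map $\bigoplus_iE_i/T_Y\to E/T_Y$ is an isomorphism outside a set of codimension 2. It is injective, because its source has no embedded components. So ${\rm ch}_2$ of its cokernel is the class of an effective cycle $W$ of codimension 2, possibly zero. Since $p_1=2\,{\rm ch}_2$, we obtain
$$p_1(E)-p_1(Y)=\sum_i(m_i^2-1)D_i^2+2W.$$

Multiply this by $\Theta$. By Lemma 1, the left hand side gives $0$, while the right hand side gives a positive number unless $D$ is empty. This proves (a). \vspace{0.2cm}

{\bf 4}. The next result produces the group $G$ in the other two cases. Its proof uses the method of formal functions of Hartshorne [Ha] and Hironaka-Matsumura [H-M]. Formal completions are taken in the analytic topology. \vspace{0.15cm}

{\bf Proposition}. {\em Assume that $n\geq2$, that $Y$ is projective and that $K_Y$ is nef. Let $F\subset Y$ be a nef prime divisor. Let $\Sigma\subset F$ be an algebraic subset of codimension $\geq4$ in $Y$ such that $F^0:=F\setminus\Sigma$ is smooth. Let $\tau$ be an automorphism of finite order of the formal completion $\hat Y$ of $Y\setminus\Sigma$ along $F^0$, which is the identity on $F^0$.

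Then $\tau$ is induced by an automorphism of $Y$ acting trivially on ${\rm NS}(Y)$.} \vspace{0.2cm}

{\bf 5}. ({\em Proof of Proposition}): Fix a very ample divisor $H$. Put $N:={\cal O}(F)|_F$ and $A:={\cal O}(H)\boxtimes{\cal O}(H)$.

We first show that the graph of $\tau$ is algebraic. Consider $\gamma=({\rm id},\tau):\hat Y\to Y\times Y$. The sections of the powers of $A$ which are killed by $\gamma^*$ form a prime ideal, because $F^0$ is connected. Let $\Gamma\subset Y\times Y$ be the corresponding variety. It dominates the first factor.

Filter sections by their order of vanishing along $F^0$. We find that the Hilbert function of $\Gamma$ at $k$ is at most
$$\sum_{j\geq0}h^0(F^0,{\cal O}(2kH)\otimes N^{-j}).$$
Since $F$ is Cohen-Macaulay, we may replace $F^0$ by $F$ here [Sch]. By (3), $F^2\cdot H^{2n-2}>0$. So there is a constant $C$ such that the terms with $j>Ck$ vanish, the line bundle having negative degree.

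Choose $r>0$ so that $N(rH)$ has a non-zero section. Each remaining term is then at most $h^0(F,{\cal O}((2k+rj)H))=O(k^{2n-1})$. The sum is $O(k^{2n})$, and therefore $\dim\Gamma=2n$.

For $y\in F^0$, the formal graph of $\tau$ at $(y,y)$ is thus an irreducible component of the completion of $\Gamma$ at that point. It is therefore the completion of an analytic branch of $\Gamma$. In other words, $\tau$ converges near $F^0$.

Let $p:\Gamma'\to Y$ be the first projection from the normalization of $\Gamma$. The branches just found give a holomorphic section $s:F^0\to\Gamma'$, along which $p$ is locally biholomorphic. Hence $s(F^0)$ is open and closed in $p^{-1}(F^0)$.

We next show that $\deg p=1$. Let $S\subset Y$ be the surface cut out by $2n-2$ general members of $|H|$. It misses $\Sigma$, and $p^{-1}(S)$ is irreducible by Bertini's theorem. The curve $B=S\cap F$ is nef on $S$, with $B^2>0$. By the Hodge index theorem, $p^{-1}(B)$ is connected. Hence $p^{-1}(B)=s(B)$, and $p$ has degree 1.

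So $\tau$ is a rational self-map of $Y$ of finite order, regular along $F^0$. It is birational, and it is an isomorphism in codimension 1 because $K_Y$ is nef.

It remains to prove that $\alpha:=\tau^*H-H$ is numerically trivial. The surface cut out on $F$ by $2n-3$ general members of $|H|$ misses $\Sigma$. The map $\tau$ is regular near this surface and fixes it pointwise. Thus $\alpha$ restricts to zero on it, and
$$\alpha\cdot\beta\cdot F\cdot H^{2n-3}=0\quad\mbox{for all }\beta\in H^2(Y,{\bf R}).$$
Rescale $q$ so that $q(H)=1$. Put $e=q(F,H)>0$, $u=q(\alpha,H)$ and $v=q(\alpha,F)$. By polarizing (1), and since $q$ is non-degenerate, the last condition becomes
$$e\alpha+uF+\bigl(v+2(n-2)eu\bigr)H=0.$$
Pairing with $H$ gives $v=-2(n-1)eu$. Pairing with $F$ then gives $u\,(q(F)-2ne^2)=0$. The signature of $q$ on $H^{1,1}$ shows that $q(F)\leq e^2$. Hence $u=v=0$, and $\alpha=0$.

Thus $\tau$ is an isomorphism in codimension 1 which fixes an ample class, so it is biregular. Since $H$ was an arbitrary very ample divisor, $\tau$ acts trivially on ${\rm NS}(Y)$. This proves the Proposition. \vspace{0.15cm}

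We shall use it together with the following. \vspace{0.15cm}

{\bf Lemma 2}. {\em Assume that $n\geq 2$ and that $Y$ is projective. Suppose that for each $i$ there is an automorphism $\tau_i$ of $Y$ of order $m_i$ which fixes $D_i$ pointwise, preserves $\sigma$, and acts trivially on ${\rm NS}(Y)$. Then $D$ is empty.} \vspace{0.15cm}

{\em Proof}. As $Y$ is simply connected, the automorphisms fixing an ample class form a linear algebraic group. This group is finite, since $K_Y$ is effective and so $Y$ is not uniruled. Hence the $\tau_i$ generate a finite group $G$, and $\sigma$ descends to a 2-form $\sigma_Z$ on the smooth locus of $Z=Y/G$.

If $Y\to Z$ has ramification index $r\geq2$ along a prime divisor, then $\sigma^n$ vanishes there to order at least $r-1$. So that divisor is some $D_i$, and $r\leq m_i$. On the other hand, $\tau_i$ shows that the index along $D_i$ is at least $m_i$. Thus ${\rm div}(\sigma^n)$ is exactly the ramification divisor, and $\sigma_Z$ is symplectic. Now apply {\bf 3}. \vspace{0.2cm}

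{\bf 6}. We define logarithmic transforms by Kodaira's local model. Let $f:Y\to{\bf P}^n$ be a surjective morphism with connected fibers. Let $\Delta_1,\dots,\Delta_l$ be smooth hypersurfaces with normal crossings, let $m_1,\dots,m_l\geq 2$ be integers, and put $\zeta_i=\exp(2\pi\sqrt{-1}/m_i)$.

Cover ${\bf P}^n$ by small polydiscs $U$ on which the $\Delta_i$ meeting $U$ are coordinate hyperplanes $t_i=0$. Let $U'\to U$ be the cover given by $t_i=w_i^{m_i}$. We call $(Y,\sigma)$ a {\em logarithmic transform} if, for each $U$, there are data as follows.

(1) A proper Lagrangian fibration $M\to U$ in complex tori, possibly with singular fibers, on a symplectic manifold $(M,\sigma_M)$.

(2) Symplectic automorphisms $a_i$ of $M$ over $U$, of order $m_i$, which are translations on the smooth fibers.

(3) An isomorphism over $U$ between $f^{-1}(U)$ and the quotient of $M\times_UU'$ by $\prod{\bf Z}/m_i{\bf Z}$, under which $\sigma$ is induced by $\sigma_M$. Here the $i$-th generator acts by $a_i$ on $M$ and by $w_i\mapsto\zeta_iw_i$ on $U'$, and the action is required to be free.

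For $n=1$ this is the usual logarithmic transformation along smooth fibers. We do not require the manifolds $M$ to come from a single compact manifold. \vspace{0.15cm}

({\em Proof of Theorem, case} (b)): The space $M\times_UU'$ is \'etale over $Y$, hence smooth. Consider its automorphism which is the identity on $M$ and sends $w_i$ to $\zeta_iw_i$. The fixed scheme of this automorphism is $\{w_i=0\}$, which is therefore smooth.

It follows that $f^*\Delta_i=m_iD_i$, where $D_i$ is smooth and connected, and that ${\rm div}(\sigma^n)=\sum(m_i-1)D_i$. In particular, the $D_i$ and $K_Y$ are nef.

The automorphism above descends to an automorphism $\tau_i$ of $f^{-1}(U)$ of order $m_i$. It preserves $\sigma$, fixes $D_i$ pointwise, and acts on the normal bundle by $\zeta_i$. On a general fiber it is the translation $a_i^{-1}$.

On an overlap, two such automorphisms differ by a torsion translation of the general fibers. Their quotient thus has finite order. It also has unipotent differential along $D_i$, so it is the identity. Hence $\tau_i$ is defined on a neighborhood of $D_i$. By the Proposition it extends to $Y$, and Lemma 2 completes the proof. \vspace{0.2cm}

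{\bf 7}. We turn to (c), where no symmetry is given in advance. \vspace{0.15cm}

{\bf Lemma 3}. {\em If $Y$ is projective, then $K_Y$ is nef.} \vspace{0.15cm}

{\em Proof}. Suppose not, and let $\phi:Y\to Y'$ be the contraction of a $K_Y$-negative extremal ray. It is birational because $K_Y$ is effective. Since $w_2(Y)=w_2(X)=0$, the degree of $K_Y$ on every curve is even. So the ray has length at least 2.

Let $P$ be a component of the exceptional locus of maximal dimension. Let $d$ be the dimension of the general fiber of $P\to\phi(P)$. The Ionescu-Wi\'sniewski inequality [Wi, Theorem 1.1] bounds $\dim P+d$ from below by $\dim Y-1$ plus the length. Thus $\dim P+d\geq2n+1$, that is,
$$k:=2\dim P-2n>\dim\phi(P).$$

Let $L$ be the pull-back of an ample class on $Y'$. Then $L^k$ kills the non-zero class $[P]\in H^{2n-k}(Y,{\bf R})$ (cf. [dC-M]). But $q(L)\neq0$ by (1), and every class with $q\neq0$ has the hard Lefschetz property in $H^*(X,{\bf R})$ [L-L, \S4]. This is a contradiction. \vspace{0.15cm}

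Assume (c), and suppose that $D\neq\emptyset$. Let $\Sigma\subset D$ be an algebraic subset of codimension $\geq4$ in $Y$ such that $\sigma$ is folded along $D^0:=D\setminus\Sigma$.

Two components of $D$ which met would do so in codimension 2, so the components are disjoint. On the other hand, by Lemma 3 and (3), $K_Y$ is nef and big on a general complete intersection surface. So $D$ is connected by the Hodge index theorem. Thus $D$ is a nef prime divisor, and $K_Y=(m-1)D$ for some $m\geq2$. Put $N={\cal O}(D)|_D$.

The numerical dimension of $D$ is at least 3, by (3) if $n\geq3$, and by assumption otherwise. The Kawamata-Viehweg vanishing theorem for nef divisors gives $H^i(Y,{\cal O}(-jD))=0$ for $i\leq2$ and $j\geq1$. Hence $H^1(D,N^{-j})=0$ for $j\geq1$.

Since $D$ is Cohen-Macaulay and $\Sigma$ has codimension $\geq3$ in $D$, removing $\Sigma$ does not change $H^0$ or $H^1$ of a line bundle [Sch]. Therefore
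$$H^1(D^0,N^{-j})=0\qquad(j\geq1). \eqno(4)$$
\vspace{0.1cm}

{\bf 8}. For $m=2$, the following normal form is due to Martinet [Ma]. \vspace{0.15cm}

{\bf Lemma 4}. {\em Near each point of $D^0$ there are holomorphic coordinates $(w,y,p_1,q_1,\dots,p_{n-1},q_{n-1})$ such that}
$$\sigma=d(w^m)\wedge dy+\sum dp_k\wedge dq_k.$$

{\em Proof}. Let $w$ be a local equation of $D$. On each nearby slice $w={\rm const}$, the form $\sigma$ has constant rank $2n-2$. By Darboux's theorem with a parameter, there are coordinates $(w,x,p,q)$ such that $\sigma-\sum dp_k\wedge dq_k$ vanishes on every slice. This difference is closed, so it equals $dw\wedge dh$ for some function $h$.

Computing $\sigma^n$, we see that $\partial h/\partial x$ is $w^{m-1}$ times a unit. Therefore
$$h=h_0(w,p,q)+mw^{m-1}y,$$
where $\partial y/\partial x$ is a unit. We obtain
$$\sigma=d(w^m)\wedge dy+\Bigl(\sum dp_k\wedge dq_k+dw\wedge dh_0\Bigr).$$
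The form in parentheses involves only $(w,p,q)$. It is closed of constant rank $2n-2$, and it is non-degenerate on $w=0$. A second application of Darboux's theorem puts it in the required form. \vspace{0.2cm}

{\bf 9}. ({\em Proof of Theorem, case} (c)): Fix a primitive $m$-th root of unity $\zeta$. Cover $D^0$ by polydiscs $U_\alpha$ as in Lemma 4. On $U_\alpha$, the map $w\mapsto\zeta w$ is an automorphism $\tau_\alpha$ of order $m$ which preserves $\sigma$ and fixes $D$ pointwise. We shall conjugate the $\tau_\alpha$ so that they glue on the formal completion $\hat Y$ along $D^0$.

Let ${\cal I}$ be the ideal of $D^0$ in $\hat Y$. Let ${\cal G}$ be the sheaf of automorphisms of $\hat Y$ which preserve $\sigma$ and act trivially on ${\cal O}/{\cal I}$ and on ${\cal I}/{\cal I}^2$. Its sections are the exponentials of the vector fields $v$ with
$$L_v\sigma=0,\qquad v({\cal O})\subset{\cal I},\qquad v({\cal I})\subset{\cal I}^2.$$
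For such a field, $\iota_v\sigma=dh$ with a unique $h\in{\cal I}$. In the coordinates of Lemma 4,
$$\frac{\partial h}{\partial w}=-mw^{m-1}v(y),\qquad\frac{\partial h}{\partial y}=mw^{m-1}v(w).$$
Hence $v\mapsto h$ identifies the Lie algebra of ${\cal G}$ with ${\cal I}^{m+1}$. The bracket satisfies $\{{\cal I}^i,{\cal I}^j\}\subset{\cal I}^{i+j-m}$.

For $j\geq m+1$, let ${\cal G}^j$ be the subgroup corresponding to ${\cal I}^j$. Then ${\cal G}^j$ is normal in ${\cal G}={\cal G}^{m+1}$, and
$${\cal G}^j/{\cal G}^{j+1}\cong{\cal I}^j/{\cal I}^{j+1}=N^{-j}.$$
Conjugation by $\tau_\alpha$ acts on this quotient as multiplication by $\zeta^j$.

On the overlaps, $\tau_\beta^{-1}\tau_\alpha$ lies in ${\cal G}^{m+1}$. Suppose inductively that all these elements lie in ${\cal G}^j$. Their classes $c_{\alpha\beta}$ form a \v Cech cocycle with values in $N^{-j}$.

If $m$ divides $j$, then $\tau_\beta$ commutes with ${\cal G}^j$ modulo ${\cal G}^{j+1}$. The equalities $\tau_\alpha^m=\tau_\beta^m=1$ then give $m\,c_{\alpha\beta}=0$. So $c_{\alpha\beta}=0$.

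If $m$ does not divide $j$, we use (4) to write $c_{\alpha\beta}=b_\beta-b_\alpha$. Choose $g_\alpha\in{\cal G}^j(U_\alpha)$ with class $b_\alpha/(1-\zeta^j)$, and replace $\tau_\alpha$ by
$$g_\alpha^{-1}\tau_\alpha g_\alpha=\tau_\alpha\cdot(\tau_\alpha^{-1}g_\alpha^{-1}\tau_\alpha g_\alpha).$$
The second factor lies in ${\cal G}^j$ and has class $b_\alpha$. So the new cocycle is zero.

In both cases we have arranged that $\tau_\beta^{-1}\tau_\alpha\in{\cal G}^{j+1}$. The process converges in the ${\cal I}$-adic topology. Its limit is an automorphism $\tau$ of $\hat Y$ of order $m$ which preserves $\sigma$ and fixes $D^0$ pointwise.

By the Proposition, $\tau$ extends to an automorphism of $Y$ acting trivially on ${\rm NS}(Y)$. Lemma 2 now contradicts $D\neq\emptyset$. The Theorem is proved. \vspace{0.2cm}

{\bf Remark 1}. Let $X$ be the Hilbert square of a $K3$ surface, and let $Y$ be as in the Theorem. Then $Y$ is an irreducible symplectic fourfold with the same quartic form on $H^2(\cdot,{\bf Z})$ as $X$. By [D-H-M-V] it is deformation equivalent to $X$; see also [F-W-Z]. Hence its bimeromorphic class is determined by its Hodge lattice (cf. [Mar]). \vspace{0.12cm}

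{\bf Remark 2}. Suppose that $n\geq3$ and $b_2\neq4$, and that $Y$ is a projective counter-example to the Rigidity Problem. By (c), $Y$ contains a subvariety of codimension at most 3 along which either $D$ is singular or the rank of $\sigma|_D$ drops. We cannot exclude this. A closed 2-form with generic singularities fails to be folded in codimension exactly 3 (cf. [Ma]), and for such a form our proof of (4) breaks down. In dimension 4 we also leave open the folded forms for which $K_Y$ is not big, unless they fall under (a) or (b). \vspace{0.12cm}

{\bf Question}: {\em Can a compact Kaehler manifold of dimension $2n\geq4$ satisfy both relations in {\rm (1)} and carry a non-zero holomorphic $2$-form which degenerates somewhere?}

\begin{thebibliography}{D-H-M-V}

\bibitem[Be]{Be} Beauville, A.: Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, J. Diff. Geom. {\bf 18} (1983), 755--782

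\bibitem[Ca]{Ca} Campana, F.: Orbifoldes \`a premi\`ere classe de Chern nulle, in: The Fano Conference, Torino, 2004

\bibitem[dC-M]{dCM} de Cataldo, M., Migliorini, L.: The hard Lefschetz theorem and the topology of semismall maps, Ann. Sci. \'Ecole Norm. Sup. {\bf 35} (2002)

\bibitem[D-H-M-V]{DHMV} Debarre, O., Huybrechts, D., Macr\`i, E., Voisin, C.: Computing Riemann-Roch polynomials and classifying hyper-K\"ahler fourfolds, J. Amer. Math. Soc. {\bf 37} (2024)

\bibitem[F-M]{FM} Friedman, R., Morgan, J.: Smooth four-manifolds and complex surfaces, Springer, 1994

\bibitem[F-W-Z]{FWZ} Fu, J., Wang, S., Zheng, Z.: Hyperk\"ahler fourfolds with $b_2=23$ are of $K3^{[2]}$ type, arXiv:2612.04197

\bibitem[Fu]{Fu} Fujiki, A.: On the de Rham cohomology group of a compact K\"ahler symplectic manifold, Adv. Stud. Pure Math. {\bf 10} (1987)

\bibitem[Ha]{Ha} Hartshorne, R.: Cohomological dimension of algebraic varieties, Ann. of Math. {\bf 88} (1968)

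\bibitem[H-M]{HM} Hironaka, H., Matsumura, H.: Formal functions and formal embeddings, J. Math. Soc. Japan {\bf 20} (1968)

\bibitem[Huy]{Huy} Huybrechts, D.: Compact hyperk\"ahler manifolds: basic results, Invent. Math. {\bf 135} (1999)

\bibitem[Ko]{Ko} Kodaira, K.: On homotopy $K3$ surfaces, in: Essays on topology and related topics, Springer, 1970

\bibitem[L-L]{LL} Looijenga, E., Lunts, V.: A Lie algebra attached to a projective variety, Invent. Math. {\bf 129} (1997)

\bibitem[Mar]{Mar} Markman, E.: A survey of Torelli and monodromy results for holomorphic-symplectic varieties, Springer Proc. Math. {\bf 8} (2011), 257--322

\bibitem[Ma]{Ma} Martinet, J.: Sur les singularit\'es des formes diff\'erentielles, Ann. Inst. Fourier {\bf 20} (1970)

\bibitem[Na]{Na} Namikawa, Y.: Counter-example to global Torelli problem for irreducible symplectic manifolds, Math. Ann. {\bf 324} (2002)

\bibitem[No]{No} Novikov, S. P.: Topological invariance of rational classes of Pontrjagin, Dokl. Akad. Nauk SSSR {\bf 163} (1965)

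\bibitem[O-P]{OP} Oguiso, K., Peternell, T.: On the homeomorphism type of smooth projective fourfolds, arXiv:1707.05657

\bibitem[Sch]{Sch} Scheja, G.: Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, Math. Ann. {\bf 144} (1961); Fortsetzungss\"atze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung, Math. Ann. {\bf 157} (1964)

\bibitem[Va]{Va} Varouchas, J.: Stabilit\'e de la classe des vari\'et\'es k\"ahl\'eriennes par certains morphismes propres, Invent. Math. {\bf 77} (1984)

\bibitem[Ve1]{Ve1} Verbitsky, M.: Tri-analytic subvarieties of hyperkaehler manifolds, Geom. Funct. Anal. {\bf 5} (1995)

\bibitem[Ve2]{Ve2} Verbitsky, M.: Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds, Duke Math. J. {\bf 162} (2013)

\bibitem[Wi]{Wi} Wi\'sniewski, J.: On contractions of extremal rays of Fano manifolds, J. Reine Angew. Math. {\bf 417} (1991)

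\end{thebibliography}

\end{document}
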